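\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tc}{\check{T}}
\newcommand{\val}{\operatorname{val}}

\title{Irrational near-integral fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

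\begin{document}

\maketitle

\begin{abstract}
A fusion category is near-integral if it has a fusion subcategory containing all but one of its simple objects. When the category has irrational dimension, this subcategory has index $1+q$ for a real quadratic unit $q$. We prove that the category is then a near-group, unless $q$ is a proper power of a totally positive unit or $q+2+q^{-1}$ is twice a square. When the subcategory has odd dimension we prove, for every $q$, that the category is an equivariantization of a quotient of a near-group. Proper powers do behave differently: for every odd prime $\ell$ we construct infinitely many irrational near-integral fusion categories which are not near-groups, with $q$ an $\ell$th power.
\end{abstract}

\tableofcontents

\section{Introduction}

\par S.\ Gagola's finite groups with a character vanishing on all but two conjugacy classes \cite{gagola} have a categorical counterpart: fusion categories $\C$ with exactly one simple object $\rho$ outside a fusion subcategory $\D$. These were introduced in \cite{DCW} and developed by J.\ Dong and A.\ Schopieray \cite{DS} under the name \emph{near-integral}. If $N:=\mathrm{FPdim}(\D)$, then $d:=\mathrm{FPdim}(\rho)$ satisfies $d^2=\kappa d+N$ for an integer $\kappa\geq0$. We call $\C$ \emph{irrational} if $\mathrm{FPdim}(\C)\notin\QQ$. In this case $\kappa=kN$ for an integer $k\geq1$ \cite[Lemma 4.3]{DS}, so $q:=d^2/N$ is a quadratic unit with $q+q^{-1}=k^2N+2$.

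\par When $\D$ is pointed, $\C$ is a near-group category. Irrational near-groups are a principal source of exotic fusion categories \cite{izumi01,EG,izumi17}, and D.\ Radchenko and C.\ Wheeler have now constructed infinitely many of them \cite{RW}. It is natural to ask what else appears when $\D$ may be any integral fusion category. The closest result we know is that of J.\ Dong, S.\ Palcoux and K.\ Wang \cite{DPW}, who show that no irrational example has $\D$ a nonpointed Tambara--Yamagami category. We know of no irrational example in the literature which is not a near-group.

\par The answer depends on the arithmetic of $q$. Call $q$ \emph{exceptional} if it is a proper power of a totally positive unit of $\QQ(q)$, or if $q+2+q^{-1}$ is twice a square. Only $O(\sqrt{x})$ of the traces $q+q^{-1}\leq x$ are exceptional. Our main result is that \emph{an irrational near-integral fusion category is a near-group unless $q$ is exceptional} (Corollary \ref{cor:main}). Nothing is assumed about $\D$ or $k$. The proof applies more generally to pseudounitary fusion categories of irrational dimension in which an integral subcategory has two double cosets (Theorem \ref{thm:generic}).

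\par When $N$ is odd we treat the exceptional units as well. In this case \emph{every irrational near-integral fusion category is an equivariantization, by a group of odd order, of the image of a near-group under a surjective tensor functor} (Theorem \ref{thm:odd}). In particular $\D$ is group-theoretical and solvable. Equivariantization cannot be omitted from this statement, nor proper powers from the previous one: for each odd prime $\ell$ we construct \emph{infinitely many irrational near-integral fusion categories with a simple object of dimension $\ell$} (Theorem \ref{thm:examples}). The smallest of these has rank $21$. We do not obtain a structure theorem when $N$ is even and $q$ is exceptional, and this case remains open.

\par The proofs compare the doubles of $\C$ and $\D$ through an \'etale algebra $\one\oplus A$. For near-groups its branching rules can be found in \cite{izumi01,EG} when $k=1$, and in the work of A.\ Schopieray, Y.\ Wang and Z.\ Yu \cite{SWY} for all $k$. Galois symmetry and second Frobenius--Schur indicators are used in \cite{DPW,SWY}, and the Galois symmetry of the vector $y$ below goes back to conformal field theory \cite{bantay,gannon}. Our new tool is a probability measure $\Delta$ on the simple objects of $\Z(\D)$ whose support detects pointed subcategories (Proposition \ref{prop:pointed}). We locate its support with a ramified prime in Section \ref{sec:generic}, and with a primitive prime divisor in Section \ref{sec:odd}. Figure \ref{fig:notation} collects our notation.

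\begin{figure}[H]
\centering
\begin{tabular}{|c|l|}
\hline Notation & Description \\\hline\hline
$\Ob(\C)$, $K(\C)$ & Classes of simple objects, Grothendieck ring \\\hline
$\C_\mathrm{pt}$, $\C_\QQ$ & Maximal pointed and maximal integral subcategories \\\hline
$[X,Y]$, $d_X$ & $\dim_\mathbb{C}\mathrm{Hom}(X,Y)$, dimension of $X$ \\\hline
$\Omega_\C$, $\nu_\C$ & $\sum_Xd_XX$ and $\sum_X\nu_2(X)X$, summed over $\Ob(\C)$ \\\hline
$F$, $I$ & Forgetful functor $\Z(\C)\to\C$ and its adjoint \\\hline
$\B'$ & Centralizer of $\B$ \\\hline
$\lambda(q)$, $\mu(q)$ & $q-2+q^{-1}$ and $q+2+q^{-1}$ \\\hline
\end{tabular}
\caption{Notation used throughout}
\label{fig:notation}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$ and use \cite{EGNO} as a general reference. Until Section \ref{sec:examples}, fusion categories are pseudounitary and carry their canonical spherical structure. Every near-integral fusion category has a pseudounitary Galois conjugate \cite[Lemma 4.1]{DS}, so our conclusions about them hold without this assumption.

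\subsection{Modular data}

\par Let $\Z$ be a modular fusion category. We regard $\Ob(\Z)$ as an orthonormal basis of $H(\Z):=K(\Z)\otimes\mathbb{C}$ and write $x_Y:=\langle x,Y\rangle$. Let $S$ be the unitary $S$-matrix and $T=\mathrm{diagonal}(\theta_Y)$. Then $S^2$ is duality and $(ST)^3=\xi S^2$ for a root of unity $\xi$. Set
\begin{equation}
\Tc:=STS^{-1},\qquad u:=S\one,\qquad y:=\Tc^2\one=ST^2u,
\end{equation}
so that $u_Y=d_Y/\sqrt{\dim(\Z)}$ and
\begin{equation}\label{eq:braid}
T\Tc T=\Tc T\Tc=\xi S^{-1},\qquad(T\Tc^2)^2=\xi^2S^2.
\end{equation}
The same letters are used for all modular categories, the subscript indicating which is meant. The characters of $K(\Z)$ are $\chi_Y(X)=S_{X,Y}/u_Y$, and
\begin{equation}\label{eq:orth}
\sum_{X\in\Ob(\Z)}\chi_Y(X)\chi_{Y'}(X^\ast)=\delta_{Y,Y'}u_Y^{-2}.
\end{equation}
For a fusion subcategory $\B\subset\Z$ we have, by \cite{muger},
\begin{equation}\label{eq:muger}
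S\Omega_\B=\frac{\dim(\B)}{\sqrt{\dim(\Z)}}\,\Omega_{\B'},\qquad\dim(\B)\dim(\B')=\dim(\Z).
\end{equation}

\par Let $n$ be the order of $T$. It divides $\dim(\Z)^3$ \cite{vafa}. The matrices $T$ and $\Tc$ are the images of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ in a projective representation of $\mathrm{SL}(2,\ZZ/n\ZZ)$. If $\Z$ is a double, this representation is linear and defined over $\QQ(\zeta_n)$ \cite[Theorems 6.7--6.8]{NS10}. For a Galois automorphism $\sigma$, the matrix $G_\sigma:=S^{-1}\sigma(S)$ is a signed permutation matrix. If $\sigma(\zeta_n)=\zeta_n^a$, then $G_\sigma$ is the image of $\mathrm{diagonal}(a,a^{-1})^{\pm1}$, exactly for doubles and up to a scalar in general \cite[Theorem II]{DLN}.

\par For a prime $\ell$, write $T=T_\ell T_{\ell'}$ as the product of its $\ell$-part and its prime-to-$\ell$ part, and similarly for $\Tc$. By the Chinese remainder theorem $T_\ell$ and $\Tc_{\ell'}$ commute up to a scalar. Their orders are coprime, so they commute.

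\begin{lemma}\label{lem:bantay}
For all $Y\in\Ob(\Z)$ we have $(S\nu_\Z)_Y=|y_Y|^2/u_Y$ and $\overline{y_Y}=\xi^{-2}\theta_Yy_Y$.
\end{lemma}

\begin{proof}
Bantay's formula \cite{bantay}, \cite[Theorem 7.5]{NS07} states that
\begin{equation}
\nu_2(X)=\sum_{V,W\in\Ob(\Z)}[V\otimes W,X]\,u_Vu_W\theta_V^2\theta_W^{-2}.
\end{equation}
Since $\overline{y}=ST^{-2}u$, the Verlinde formula turns this into $\nu_2(X)=\sum_Y\overline{S_{X,Y}}|y_Y|^2/u_Y$, which is the first claim. The second follows from $\overline{y}=\Tc^{-2}\one$ and Equation (\ref{eq:braid}).
\end{proof}

\subsection{\'Etale algebras and doubles}

\par Let $R$ be a connected \'etale algebra in $\Z$. Let $\Z_R$ be the fusion category of $R$-modules and $\U:=\Z_R^0$ the modular category of local modules. The free module functor $Y\mapsto Y\otimes R$ is pivotal. Taking underlying objects gives a map $J:H(\U)\to H(\Z)$ which commutes with $S$ and $T$ \cite{KO}. Its adjoint $J^\ast$ sends $Y$ to the local part of $Y\otimes R$. By \cite[Corollary 3.30]{DMNO},
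\begin{equation}\label{eq:center}
\Z(\Z_R)\simeq\Z\boxtimes\U^\mathrm{rev},\qquad\text{where}\qquad I(\one)=\bigoplus_{X\in\Ob(\U)}JX\boxtimes X^\ast.
\end{equation}

\par Fusion subcategories $\D\subset\C$ correspond bijectively to \'etale subalgebras $R\subset I(\one)$ in $\Z(\C)$. One has $d_R=\dim(\C)/\dim(\D)$. The category $\Z(\C)_R$ is the relative center, consisting of objects of $\C$ with a half-braiding with respect to $\D$, and $\Z(\C)^0_R\simeq\Z(\D)$ \cite[Theorem 4.10 and its proof]{DMNO}.

\par The irreducible representations $\varphi$ of $K(\C)$ correspond to the simple summands $A_\varphi\subset I(\one)$, which have multiplicity $\dim(\varphi)$. If $\dim(\varphi)=1$, then $\chi_{A_\varphi}=\varphi\circ F$ and $u_{A_\varphi}^{-1}=\sum_{V\in\Ob(\C)}|\varphi(V)|^2$ \cite[Theorem 2.13]{ostrik}. For such $\varphi$, the formula $\nu_2(V)=\sum_Y[F(Y),V]u_Y\theta_Y^2$ \cite[Theorem 4.1]{NS07} gives
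\begin{equation}\label{eq:phinu}
\varphi(\nu_\C)=y_{A_\varphi}/u_{A_\varphi}.
\end{equation}

\subsection{Generalized indicators}

\par We recall some results of S.-H.\ Ng and P.\ Schauenburg \cite[Sections 2 and 5]{NS10}. For $V\in\C$, simple $Y\in\Z(\C)$ and $m\geq1$, there is a rotation operator on $\mathrm{Hom}(F(Y),V^{\otimes m})$ whose $m$th power is $\theta_Y^{-1}$. The trace $\nu^Y_{m,l}(V)$ of its $l$th power satisfies $\nu^Y_{cm,cl}(V)=\nu^Y_{m,l}(V^{\otimes c})$. The definition extends to all $(m,l)\in\ZZ^2$, with algebraic integer values. The vectors $\sum_Y\nu_{m,l}^Y(V)Y$ depend on $(m,l)$ equivariantly for $\mathrm{SL}(2,\ZZ)$, and those with $m,l$ coprime form the orbit of $I(V)$.

\begin{lemma}\label{lem:integral}
Let $\varphi$ be a one-dimensional representation of $K(\C)$ and $g$ a word in the matrices $S,T$ of $\Z(\C)$. The coordinates of $u_{A_\varphi}^{-1}gA_\varphi$ are algebraic integers.
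\end{lemma}

\begin{proof}
We have $u_{A_\varphi}^{-1}SA_\varphi=\sum_V\varphi(V)I(V)$, as both sides have $Y$-coordinate $\varphi(F(Y))$. Now apply $gS^{-1}$.
\end{proof}

\par Suppose $\C=\Z$ is modular. Vectors in $H(\Z\boxtimes\Z^\mathrm{rev})$ are matrices, on which $\mathrm{SL}(2,\ZZ)$ acts by conjugation, and $I(V)$ is the fusion matrix of $V$. The indicators thus form matrices $W_{m,l}(V)$. For coprime $m,l$, these are linear in $V$ and depend only on $(m,l)$ modulo $n$. We have $W_{m,1}(V)=\Tc^{\pm m}W_{0,1}(V)\Tc^{\mp m}$. If $n\mid m$, then $W_{m,l}(V)$ is diagonal, and its $Y$-entry is the value at $V$ of a Galois conjugate of $\chi_Y$ which does not depend on $V$. We will need the following analogue of Brauer's block orthogonality.

\begin{lemma}\label{lem:block}
Let $\ell$ be a prime and $V_0\in\Z$. Assume each $\chi_Y(V_0)$ is a unit either at all primes above $\ell$ or at none. Let $E$ be the orthogonal projection onto the span of those $Y$ for which it is a unit. Then $E$ commutes with $\Tc_\ell$.
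\end{lemma}

\begin{proof}
Write $n=\ell^cn'$ with $\ell\nmid n'$. Let $\epsilon\in K(\Z)\otimes\overline{\QQ}$ be the idempotent with $\chi_Y(\epsilon)=E_{Y,Y}$. The set of $Y$ defining $E$ is Galois stable, so $W_{m,l}(\epsilon)=E$ for coprime $m,l$ with $n\mid m$. Since $\Tc_\ell$ is a power of $\Tc^{n'}$, it suffices to prove $W_{n',1}(\epsilon)=E$.

\par Put $V:=V_0^{\otimes s!}$. As $s\to\infty$, every positive power of $V$ tends $\ell$-adically to $\epsilon$. Fix $a>c$ and $Y,Y'\in\Ob(\Z)$, and for $j\in\ZZ$ define
\begin{equation}
h(j):=\left(W_{\ell^an',\,\ell^a+n'^2j}(V)-E\right)_{Y,Y'}.
\end{equation}
The rotation operator has order dividing $\ell^{a+c}n'^2$. Hence $h(j)=\sum_\zeta c_\zeta\zeta^j$, where $\zeta$ runs over the $\ell^{a+c}$th roots of unity and the $c_\zeta$ are algebraic integers. The greatest common divisor of the two indices of $W$ is $\gcd(\ell^a,j)$. If $\ell^{a-c}\nmid j$, the first index remains divisible by $n$ after this factor is removed, so $h(j)\to0$. By Fourier inversion, $c_\zeta-c_{\zeta'}\to0$ whenever $(\zeta/\zeta')^{\ell^{a-c}}=1$. Therefore $h(0)=\sum_\zeta c_\zeta$ is divisible by $\ell^{a-c}$ for large $s$. But $h(0)\to(W_{n',1}(\epsilon)-E)_{Y,Y'}$, which is independent of $a$ and so must vanish.
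\end{proof}

\section{\'Etale algebras of length two}\label{sec:etale}

\subsection{Branching rules}

\begin{definition}
A connected \'etale algebra $R=\one\oplus A$ in $\Z$, with $A$ simple, is \emph{involutive} if $J^\ast A=\one$.
\end{definition}

For instance, the regular algebra of a Tannakian subcategory $\mathrm{Rep}(C_2)$ is involutive. In this section $R$ is any involutive algebra and $\U=\Z_R^0$.

\begin{lemma}\label{lem:alpha}
We have $J^\ast J=1+\alpha$, where $\alpha$ is a permutation of $\Ob(\U)$ with $\alpha^2=1$ which commutes with $S$ and $T$.
\end{lemma}

\begin{proof}
The matrix $\alpha:=J^\ast J-1$ is symmetric with entries in $\ZZ_{\geq0}$, and it commutes with $S$ and $T$. As $\alpha\one=\one$, we have $\alpha u=u$. Since $u$ is positive, $\alpha$ has no zero column and has operator norm $1$. So each column is a basis vector, and the result follows by symmetry.
\end{proof}

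\par Thus if $\alpha X\neq X$, then $JX=J\alpha X$ is simple. If $\alpha X=X$, we say $X$ is \emph{fixed}; then $JX=X_+\oplus X_-$ for distinct simple objects $X_\pm$ of twist $\theta_X$. There are no other coincidences among these summands. A simple object of $\Z$ which occurs in no $JX$ will be called \emph{cuspidal}. For fixed $X$ we put
\begin{equation}
v_X:=X_+-X_-,\qquad a_X:=\langle u,v_X\rangle,\qquad b_X:=\langle y,v_X\rangle,
\end{equation}
with $v_\one=\one-A$. Each $v_X$ is orthogonal to the image of $J$. Since $J^\ast u=u$ and $J^\ast y=y$,
\begin{equation}\label{eq:ab}
u_{X_\pm}=\tfrac{1}{2}(u_X\pm a_X),\qquad y_{X_\pm}=\tfrac{1}{2}(y_X\pm b_X).
\end{equation}

\subsection{A criterion for pointedness}

Define $\nu^\alpha:=J^\ast\nu_\Z-\nu_\U\in K(\U)$, and $\Delta_X:=u_X(S\nu^\alpha)_X=u_X^2\chi_X(\nu^\alpha)$ for $X\in\Ob(\U)$.

\begin{lemma}\label{lem:signs}
The coefficient of $X$ in $\nu^\alpha$ is $\pm1$ if $\alpha X=X^\ast$, and is $0$ otherwise.
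\end{lemma}

\begin{proof}
Suppose $X\not\cong X^\ast$. By the branching rules, $JX$ has a self-dual simple summand if and only if $\alpha X=X^\ast$, and then $JX$ is simple. This gives the claim.

\par Suppose $X\cong X^\ast$. If a simple summand $Y\subset JX$ is self-dual, then $Y\otimes R$ carries a nondegenerate $\nu_2(Y)$-symmetric form. It contains $X$ exactly once, so $\nu_2(Y)=\nu_2(X)$. The coefficient of $X$ is therefore $(s-1)\nu_2(X)$, where $s$ counts the self-dual simple summands of $JX$. If $X$ is not fixed then $s=1$. If $X$ is fixed then duality permutes $X_\pm$, so $s\in\{0,2\}$.
\end{proof}

\begin{proposition}\label{prop:pointed}
The numbers $\Delta_X$ form a probability measure supported on the fixed objects, where
\begin{equation}\label{eq:delta}
\Delta_X=\frac{|b_Xu_X-a_Xy_X|^2}{u_X^2-a_X^2}.
\end{equation}
If $\Delta$ is supported on a fusion subcategory $\B\subset\U$, then $\B'$ is pointed.
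\end{proposition}

\begin{proof}
By Lemma \ref{lem:bantay},
\begin{equation}
\Delta_X=u_X\sum_{\text{simple }Y\subset JX}\frac{|y_Y|^2}{u_Y}-|y_X|^2.
\end{equation}
If $JX=Y$ is simple, then $u_Y=u_X$ and $y_Y=y_X$, so $\Delta_X=0$. If $X$ is fixed, substituting Equation (\ref{eq:ab}) gives Equation (\ref{eq:delta}), whose denominator is $4u_{X_+}u_{X_-}>0$. The sum of the $\Delta_X$ is $\langle\nu^\alpha,\one\rangle=\pm1$, hence is $1$.

\par If $\Delta$ is supported on $\B$, then by Equation (\ref{eq:muger}) and Lemma \ref{lem:signs},
\begin{equation}
1=\sum_{X\in\Ob(\B)}\Delta_X=\frac{\langle\nu^\alpha,\Omega_{\B'}\rangle}{\dim(\B')}\leq\frac{\sum_{X\in\Ob(\B')}d_X}{\sum_{X\in\Ob(\B')}d_X^2}.
\end{equation}
Therefore $d_X=1$ for all $X\in\Ob(\B')$.
\end{proof}

\begin{lemma}\label{lem:oddnu}
Assume $\U$ is integral of odd dimension.
\begin{enumerate}
\item There is a unique nontrivial self-dual simple object $M_0\in\Z_R$, and $\nu^\alpha=\sum_{X\in\Ob(\U)}[X\otimes M_0,M_0]X$.
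\item For fixed $X$, the number $\Delta_X$ is a unit at every prime above $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The category $\U$ has no nontrivial self-dual simple objects \cite[Corollary 8.2]{NS07}. So $\nu_\U=\one$, and $|y_X|=u_X$ for $X\in\Ob(\U)$ by Lemma \ref{lem:bantay}. The object $I(\one)$ in Equation (\ref{eq:center}) is multiplicity-free, so $K(\Z_R)$ is commutative. Let $\varphi$ be its character corresponding to $Y\boxtimes X^\ast$. The number $\varphi(\nu_{\Z_R})$ is real, so Equation (\ref{eq:phinu}) and Lemma \ref{lem:bantay} give
\begin{equation}
\varphi(\nu_{\Z_R})^2=|y_Y|^2/u_Y^2=\chi_Y(\nu_\Z)=\varphi(\nu_\Z\otimes R).
\end{equation}
Hence $\nu_{\Z_R}^2=\nu_\Z\otimes R$, and the local part of this element is $\one+\nu^\alpha$. Comparing coefficients of the unit shows that $\Z_R$ has exactly two self-dual simple objects. So $\nu_{\Z_R}=\one\pm M_0$ with $M_0$ not local, and $\nu^\alpha$ is the local part of $M_0\otimes M_0^\ast$. This proves (1).

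\par For fixed $X$ we have $\chi_X\circ\alpha=\chi_X$. So the involution $V\mapsto\alpha V^\ast$ preserves the terms $\chi_X(V)\chi_X(V^\ast)$ of Equation (\ref{eq:orth}). Modulo $2$ we obtain
\begin{equation}
u_X^{-2}\equiv\sum_{\alpha V=V^\ast}\chi_X(V)^2\equiv\chi_X(\nu^\alpha)^2.
\end{equation}
As $u_X^{-2}$ is an odd integer, (2) follows.
\end{proof}

\section{Generalized near-integral fusion}\label{sec:generic}

\subsection{Definition and basic results}

A nonpointed fusion category is a \emph{generalized near-group}, or \emph{quadratic}, category if its invertible objects act transitively on its noninvertible simple objects. We enlarge the class of near-integral categories in a similar way, so that we may pass to subcategories and de-equivariantizations.

\begin{definition}
A fusion category $\C$ is \emph{generalized near-integral} if $\dim(\C)\notin\QQ$ and the dimensions of the simple objects outside $\C_\QQ$ are rational multiples of one another.
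\end{definition}

\begin{example}
Irrational near-integral and generalized near-group categories have this property. So does any $\C$ of irrational dimension in which an integral subcategory $\D$ has two double cosets. Indeed, for simple $M\notin\D$, the element $\Omega_\D M\Omega_\D\in K(\C)$ is proportional to $\sum_{M'\notin\D}d_{M'}M'$ by the Frobenius--Perron theorem.
\end{example}

\par For the rest of this section $\C$ is generalized near-integral. Write $\D:=\C_\QQ$, $\C=\D\oplus\M$, $N:=\dim(\D)$ and $\dim(\C)=N(1+q)$. Let $\Z:=\Z(\C)$, let $R\in\Z$ be the algebra corresponding to $\D$, and let $\U:=\Z^0_R\simeq\Z(\D)$.

\begin{lemma}\label{lem:basic}
The dimensions of objects of $\C$ generate a real quadratic field $\mathbb{K}$. Let $\sigma$ be any Galois automorphism acting nontrivially on $\mathbb{K}$.
\begin{enumerate}
\item The number $q>1$ is a totally positive unit of $\mathbb{K}$, and $\sigma(d_M)=-d_M/q$ for $M\in\M$.
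\item The algebra $R=\one\oplus A$ is involutive, with $G_\sigma\one=A$.
\item The category $\M$ is an invertible $\D$-bimodule category.
\end{enumerate}
\end{lemma}

\begin{proof}
For simple $M\in\M$, decomposing $M\otimes M^\ast$ shows $d_M^2\in\QQ+\QQ d_M$. So $\mathbb{K}$ is quadratic, and $c:=\sigma(d_M)/d_M$ is independent of $M$. Orthogonality of the characters $\dim$ and $\sigma\circ\dim$ of $K(\C)$ reads $N+cqN=0$. Hence $c=-1/q$ and $\sigma(q)=1/q$. Let $A:=A_{\sigma\circ\dim}$. Then $SA=\sigma(u)$, that is, $G_\sigma\one=A$. Also $d_A=\dim(\C)/\sigma(\dim(\C))=q$, which proves (1).

\par The map $J$ commutes with $G_\sigma$, and $G_\sigma\one=\one$ in $\U$ because $u_X=d_X/N$ is rational. So $R=J\one$ contains $A$, and $J^\ast A=\one$. As $d_R=1+q$, we obtain (2).

\par Let $V\in\Ob(\D)$. Morphisms $I(V)=\bigoplus_WW^\ast\otimes V\otimes W\to\one$ in $\C$ are natural transformations $V\otimes-\to\mathrm{id}_\C$. Such a morphism lies in the relative center exactly when it is a transformation of right $\D$-module functors. By adjunction, the space of these has dimension $[I(V),R]=[V,F(J^\ast R)]=2\delta_{V,\one}$. The summand $\D\subset\C$ contributes $\delta_{V,\one}$, and hence so does $\M$. Thus $\M$ is an indecomposable right module category and $\D\to\mathrm{Fun}_\D(\M,\M)$ is fully faithful. Both sides have dimension $N$, so this functor is an equivalence, and (3) follows from \cite[Proposition 4.2]{ENO10}.
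\end{proof}

The orthogonality argument applies to any nonintegral fusion subcategory or de-equivariantization of $\C$, and gives the same $c$. These are therefore generalized near-integral with the same $q$.

\begin{lemma}\label{lem:levels}
Label the summands of $JX$, for fixed $X$, so that $q_X:=u_{X_-}/u_{X_+}\geq1$. Then $q_X\leq q$ is a totally positive unit of $\mathbb{K}$, and
\begin{equation}\label{eq:chiA}
\chi_Y(A)=\begin{cases}-1&\text{if }Y\text{ is cuspidal},\\1&\text{if }Y=JX\text{ with }X\text{ not fixed},\\q_X^{\pm1}&\text{if }Y=X_\pm.\end{cases}
\end{equation}
The free module functor identifies $\Z_\QQ$ with a fusion subcategory $\B\subset\U$, whose simple objects are the fixed $X$ with $q_X=q$.
\end{lemma}

\begin{proof}
We have $\chi_Y(A)=\sigma(u_Y)/u_Y$ and $u+\sigma(u)=SJ\one=Ju$. Together with $J^\ast u=u$, this gives $\sigma(u_Y)=-u_Y$, $u_Y$ and $u_{X_\mp}$ in the three cases. So $q_X$ is an algebraic integer of norm $1$, and it is at most $d_A=q$.

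\par Next, $d_Y\in\QQ$ if and only if $\sigma(u_Y)=qu_Y$, that is, if and only if $Y=X_+$ with $q_X=q$. In this case $d_Y=d_X$, so $Y\otimes R=X$.
\end{proof}

Call $\C$ \emph{minimal} if all of its proper fusion subcategories are integral. An irrational near-integral category is minimal, since $\rho$ generates it.

\begin{lemma}\label{lem:minimal}
If $\C$ is minimal, then $F$ is fully faithful on $\Z_\QQ$. If $F$ is fully faithful on $\Z_\QQ$, then $F:\B'\to\D$ is surjective.
\end{lemma}

\begin{proof}
The \'etale algebra $I(\one)\cap\Z_\QQ$ has integer dimension, so it corresponds to a fusion subcategory of irrational dimension. If $\C$ is minimal, this subcategory is $\C$. So the algebra is trivial, which is the first claim.

\par For the second, let $L\in\U$ be the induction of the unit of $\D$. Then $SL=L$, and by assumption $\one$ is the only summand of $L$ in $\B$. Equation (\ref{eq:muger}) shows that the coefficient of $\one$ in $F(\Omega_{\B'})$ is $\langle\Omega_{\B'},L\rangle=\dim(\B')/N$. On the other hand, if $\D_0$ is the image of $\B'$, then $F(\Omega_{\B'})=(\dim(\B')/\dim(\D_0))\Omega_{\D_0}$. Hence $\dim(\D_0)=N$.
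\end{proof}

\subsection{Units which are not exceptional}

\begin{theorem}\label{thm:generic}
Let $\C$ be a generalized near-integral fusion category such that $q$ is not exceptional. Then every minimal nonintegral fusion subcategory of $\C$ is a generalized near-group category whose group of invertible objects is abelian.
\end{theorem}

\begin{proof}
We may assume $\C$ is minimal. The totally positive units of $\mathbb{K}$ form an infinite cyclic group, which $q$ generates by assumption. So $q_X=1$ for every fixed $X\notin\B$. Since $u_{X_+}=u_X/(1+q_X)$, Equation (\ref{eq:chiA}) gives
\begin{equation}
[A^{\otimes3},\one]=\sum_{Y\in\Ob(\Z)}u_Y^2\left(\chi_Y(A)^3-\chi_Y(A)\right)=\sum_{X\text{ fixed}}u_X^2\lambda(q_X)=\frac{\lambda(q)}{\dim(\B')}.
\end{equation}
By Lemma \ref{lem:minimal}, $N$ divides $\dim(\B')$. Hence $N\mid\lambda(q)$.

\par The integer $\mu(q)$ is not a square, since otherwise $\sqrt{q}=(1+q)/\sqrt{\mu(q)}$ would be a totally positive unit of $\mathbb{K}$. It is not twice a square either. So some odd prime $p$ divides $\mu(q)$ to an odd power. As $\mu(q)=\lambda(q)+4$, the prime $p$ divides neither $\lambda(q)$ nor $N$, and it ramifies in $\mathbb{K}=\QQ(\sqrt{\lambda(q)\mu(q)})\subset\QQ(\zeta_n)$.

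\par Write $n=p^cn'$ with $p\nmid n'$. Choose $a\equiv1\pmod{n'}$ which is a quadratic nonresidue modulo $p$, and let $\sigma(\zeta_n)=\zeta_n^a$. Then $\sigma$ is nontrivial on $\mathbb{K}$, so $G_\sigma\one=A$. Also $\sigma$ acts trivially modulo any prime $\mathfrak{p}$ of $\QQ(\zeta_n)$ above $p$.

\par Let $X\notin\B$ be fixed. Then $u_{X_\pm}=d_X/(2N)$, so $u_{X_\pm}^{-2}$ is prime to $p$. By Equation (\ref{eq:orth}), $\chi_{X_\pm}$ is not congruent modulo $\mathfrak{p}$ to any other character. Hence $\sigma$ fixes $\chi_{X_\pm}$. It fixes $u_{X_\pm}$ too, so $G_\sigma X_\pm=X_\pm$.

\par The matrix $G_\sigma$ is the image of $\mathrm{diagonal}(b,b^{-1})$ with $b=a^{\pm1}$. Choose $s\equiv0\pmod{n'}$ with $2s\equiv b^{-2}-1\pmod{p^c}$. Multiplying matrices in $\mathrm{SL}(2,\ZZ/n\ZZ)$ gives
\begin{equation}
\Tc^2G_\sigma=T^sG_\sigma^{-1}\Tc^2T^{-s}.
\end{equation}
The order of $\theta_X$ is prime to $p$ because $p\nmid N$, so $T^s$ fixes $X_\pm$. Applying both sides to $\one$, we find $\langle\Tc^2A,X_\pm\rangle=y_{X_\pm}$. Therefore
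\begin{equation}
2y_{X_\pm}=\langle\Tc^2J\one,X_\pm\rangle=y_X.
\end{equation}
Thus $a_X=b_X=0$, and $\Delta_X=0$ by Equation (\ref{eq:delta}).

\par We have shown that $\Delta$ is supported on $\B$, so $\B'$ is pointed by Proposition \ref{prop:pointed}. As $\B'$ is braided and surjects onto $\D$, the category $\D$ is pointed with abelian group. This group acts transitively on $\Ob(\M)$ by Lemma \ref{lem:basic}(3).
\end{proof}

\begin{corollary}\label{cor:main}
An irrational near-integral fusion category such that $q$ is not exceptional is a near-group category.\qed
\end{corollary}

\begin{example}
For a near-integral category, $\lambda(q)=k^2N$ and $\mu(q)=k^2N+4$. The values $k^2N\leq108$ for which $q$ is exceptional are
\begin{equation}
4,\ 5,\ 12,\ 14,\ 16,\ 21,\ 28,\ 32,\ 45,\ 46,\ 50,\ 60,\ 68,\ 77,\ 94,\ 96,\ 108.
\end{equation}
In particular $\kappa=N=8$ forces $\D$ to be pointed. This recovers the exclusion in \cite{DPW} of the one irrational candidate which survives the numerical analysis there.
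\end{example}

\section{Subcategories of odd dimension}\label{sec:odd}

\par When $q$ is a proper power, $q_X$ can lie strictly between $1$ and $q$, and $\B'$ need not be pointed. We will show that for odd $N$ this is caused entirely by the symmetric center of $\B$.

\subsection{Choosing a prime}

Let $\eta>1$ generate the totally positive units of $\mathbb{K}$, and write $q=\eta^t$. For a prime $p$, let $\val$ denote any extension of the $p$-adic valuation to $\overline{\QQ}$, with $\val(p)=1$. For $j\geq0$ set
\begin{equation}
e_j:=\max\left\{0,\val\left(\tfrac{1}{2}(1+\eta^j)\right)\right\}=\max\left\{0,\tfrac{1}{2}\val\left(\tfrac{1}{4}\mu(\eta^j)\right)\right\}.
\end{equation}
The second expression shows that $e_j$ does not depend on the extension.

\begin{lemma}\label{lem:prime}
If $\lambda(q)\notin\{16,121,320\}$, there is a prime $p$ such that $e_t>2e_j$ for all $0\leq j<t$.
\end{lemma}

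\begin{proof}
Put $x:=\eta+\eta^{-1}\geq3$. If $t=1$, then $\mu(q)=x+2$ is divisible by an odd prime or by $8$, and we are done. In general it suffices to find an odd prime above which $\eta$ has multiplicative order $2t$. For $t>6$ one exists by the primitive divisor theorem for real Lehmer sequences \cite{ward,durst}, applied to the pair $\eta^{\pm1/2}$. For $t=2,3,4,5,6$, take any prime not dividing $2t$ which divides, respectively,
\begin{equation}
x,\qquad x-1,\qquad x^2-2,\qquad x^2-x-1,\qquad x^2-3.
\end{equation}
Suppose there is no such prime. Then $t\neq4$, as $4\nmid x^2-2$. The number $x^2-x-1$ is odd and not divisible by $25$, and $x^2-3$ is divisible by neither $4$ nor $9$. So $t=5$ or $6$ forces $x=3$, and $\lambda(q)=121$ or $320$. If $t=2$, then $x\geq4$ is a power of $2$, and $p=2$ works because $\mu(\eta)=x+2$ and $\mu(\eta^2)=x^2$.

\par Finally let $t=3$, so that $x-1=2^a3^b$ and $\mu(\eta^3)=(x+2)(x-1)^2$. If $a\geq2$, then $p=2$ works. If $b\geq2$ or $x=4$, then $p=3$ works, with $(e_1,e_2,e_3)=(\frac{1}{2},0,b+\frac{1}{2})$. This leaves $x=3$ and $x=7$, where $\lambda(q)=16$ and $320$.
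\end{proof}

\subsection{The nondegenerate case}\label{subsec:nondeg}

\par In this subsection $\C$ is generalized near-integral, $N$ is an odd divisor of $\lambda(q)\notin\{16,121,320\}$, and $\Z_\QQ$ is nondegenerate. Then $\Z\simeq\Z_\QQ\boxtimes\Y$, where $\Y$ is the centralizer of $\Z_\QQ$. Since $\chi_Y(A)=d_A$ for $Y\in\Ob(\Z_\QQ)$, we have $A\in\Y$ \cite[Proposition 2.5]{muger}. So $R$ is an involutive algebra in $\Y$, and $\U\simeq\B\boxtimes\T$ with $\T:=\Y_R^0=\B'$.

\par From now on the notation of Section \ref{sec:etale} refers to $\Y$ and $\T$. Equation (\ref{eq:chiA}) still holds, and $q_X<q$ for every fixed $X\neq\one$. Fix $p$ as in Lemma \ref{lem:prime}. Either $p=2$ or $p\mid\lambda(q)+4$, so $p\nmid\dim(\T)$. Hence the matrices $S^{\pm1},T^{\pm1}$ of $\T$ are integral at $p$, and $\val(u_X)=0$ for $X\in\Ob(\T)$. For fixed $X$ with $q_X=\eta^j$, write $e(X):=e_j$.

\begin{lemma}\label{lem:vanish}
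If $X\in\Ob(\T)$ is fixed and $\theta_X\neq1$, then $\val(\Delta_X)>0$.
\end{lemma}

\begin{proof}
We first record two estimates for any fixed $W$. Since $a_W=u_W(2/(1+q_W)-1)$,
\begin{equation}\label{eq:vala}
\val(a_W)\geq-e(W),\quad\text{with equality if }e(W)>0.
\end{equation}
Next let $g$ be a word in $S$ and $T$. Apply Lemma \ref{lem:integral} to the summand $W_+\boxtimes W^\ast$ of $I(\one)$ in $\Z(\Y_R)$. In $H(\T^\mathrm{rev})$ the vector $gW^\ast$ has a coordinate of valuation $0$. So all coordinates of $gW_+$ have valuation at least $\val(u_{W_+})=-\val(1+q_W)$. As $gv_W=2gW_+-JgW$,
\begin{equation}\label{eq:valg}
\val((gv_W)_Y)\geq-e(W)\quad\text{for all }Y\in\Ob(\Y).
\end{equation}
This holds for every choice of $\val$, so it holds for the complex conjugates of these coordinates as well.

\par Let $\ell$ be a prime dividing the order of $\theta_X$. Then $\ell\mid N$, so $\ell$ is odd and $\ell\nmid\mu(q)$. Let $P$ be the span of the $v_W$ with $\ell\nmid\mu(q_W)$; it contains $v_\one$. By Equation (\ref{eq:chiA}), the values $\chi_Y(R)$ are $0$, $2$ and $1+q_W^{\pm1}$, and $(1+q_W)^2=q_W\mu(q_W)$. So Lemma \ref{lem:block} applies with $V_0=R$. The space $P$ is the intersection of the image of $E$ with the kernel of $J^\ast$, hence is stable under $\Tc_\ell$.

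\par The unitary operator $\Tc_\ell$ fixes $Sv_\one$. It therefore fixes the projection of $Sv_\one$ to $P$, which is $\sum_{v_W\in P}a_Wv_W$. For $i\in\{1,2\}$ we obtain
\begin{equation}
(\Tc_\ell^i-1)v_\one=-a_\one^{-1}\sum_{v_W\in P,\,W\neq\one}a_W(\Tc_\ell^i-1)v_W=:\sum_{v_W\in P}s_Wv_W.
\end{equation}
By (\ref{eq:vala}) and (\ref{eq:valg}), $\val(s_W)\geq e_t-2\max_{j<t}e_j>0$. Since $T_\ell$ commutes with $\Tc_{\ell'}$ and has different eigenvalues on $v_\one$ and $v_X$, we have $\langle\Tc_{\ell'}^iv_\one,v_X\rangle=0$. Hence
\begin{equation}
\tfrac{1}{2}\langle\Tc^iv_\one,v_X\rangle=\sum_Ws_W\cdot\tfrac{1}{2}\langle v_W,\Tc_{\ell'}^{-i}v_X\rangle=\sum_Ws_W\overline{(\Tc_{\ell'}^{-i}v_X)_{W_+}},
\end{equation}
which has valuation greater than $-e(X)$ by (\ref{eq:valg}).

\par For $i=2$ the left side is $b_X$. For $i=1$ it is a root of unity times $a_X$, because $\xi Sv_\one=T\Tc v_\one$. Now (\ref{eq:vala}) forces $e(X)=0$. So $a_X$ and $b_X$ have positive valuation, and Equation (\ref{eq:delta}) gives the result.
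\end{proof}

\begin{lemma}\label{lem:twist}
Every fixed $X\in\Ob(\T)$ has $\theta_X=1$.
\end{lemma}

\begin{proof}
If $p=2$, this follows from Lemmas \ref{lem:vanish} and \ref{lem:oddnu}(2). So let $p$ be odd. We first replace $\Y$ by a weakly integral category with the same $\T$ and the same $\Delta$.

\par The category $\Y_R=\T\oplus\M_1$ lies in the relative center of $\D\subset\C$, so it is generalized near-integral with maximal integral subcategory $\T$. By Lemma \ref{lem:basic}(3) the bimodule $\M_1$ is invertible, and duality makes it its own inverse. Its left and right actions are identified through the braiding, by Equation (\ref{eq:center}). So it defines a homomorphism from $C_2$ to the Picard group of $\T$. (Reversing the braiding of $\T$, should conventions require it, does not affect what follows.) The group $\Ob(\T_\mathrm{pt})$ has odd order, so $H^3(C_2,\Ob(\T_\mathrm{pt}))=0$; also $H^4(C_2,\mathbb{C}^\times)=0$. By \cite[Theorems 1.3 and 7.12]{ENO10}, the bimodule $\T\oplus\M_1$ is a braided $C_2$-crossed category for a second tensor product. Its equivariantization $\tilde\Y$ is modular of dimension $4\dim(\T)$. The regular algebra $\tilde R=\one\oplus\tilde A$ of $\mathrm{Rep}(C_2)\subset\tilde\Y$ is involutive, with modules $\T\oplus\M_1$ and local modules $\T$.

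\par The two dualities $M\mapsto M^\ast$ and $M\mapsto M^\vee$ on $\M_1$ differ by an autoequivalence of the right $\T$-module $\M_1$. As $\M_1$ is invertible, $M^\vee\cong z\otimes M^\ast$ for some invertible $z\in\T$. Write $z=h^2$. If $M_0\cong M_0^\ast$, then $(h\otimes M_0)^\vee\cong h\otimes M_0$. So Lemma \ref{lem:oddnu}(1) gives the same $\nu^\alpha$, and hence the same $\Delta$, for $\Y$ and $\tilde\Y$. By Lemma \ref{lem:oddnu}(2) they also have the same fixed objects.

\par For the rest of the proof we work in $\tilde\Y$, whose dimension is prime to $p$. Here $X_-=\tilde A\otimes X_+$, so $a_X=0$ and $\Delta_X=|b_X|^2$. By Lemmas \ref{lem:vanish} and \ref{lem:bantay}, $\val(b_X)>0$ whenever $\theta_X\neq1$. Let $P$ be the span of all $v_X$. It consists of the vectors which are supported on objects centralizing $\tilde A$ and are negated by $\tilde A\otimes-$. So $SP$ consists of the vectors which are supported on the remaining objects and are fixed by $\tilde A\otimes-$. Since $\theta_{\tilde A\otimes Y}=\pm\theta_Y$, the operator $T^2$ preserves $SP$, and so $\Tc^2$ preserves $P$. Thus $\Tc^2v_\one=\sum_Xb_Xv_X$, and this vector is fixed by $T$ modulo the prime $\mathfrak{p}$ defined by $\val$.

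\par Therefore $v_\one$ is fixed modulo $\mathfrak{p}$ by the odd parts of $T$ and $\Tc^{-2}T\Tc^2$. These are transvections in the directions $(1,0)$ and $(1,2)$, which form a basis modulo any odd integer. So they generate the odd factor of $\mathrm{SL}(2,\ZZ/n\ZZ)$, and $v_\one$ is an eigenvector of $\Tc_{2'}$ modulo $\mathfrak{p}$. Equivalently, $Sv_\one$ is an eigenvector of $T_{2'}$ modulo $\mathfrak{p}$. Its coordinate at each $Y$ not centralizing $\tilde A$ is $2u_Y$, a unit at $\mathfrak{p}$. As $p\nmid n$, it follows that $T_{2'}$ is a scalar on $SP$. So $\Tc_{2'}$ is a scalar on $P$, and by the braid relation $T_{2'}$ is a scalar on $P$ too. The twists of $\T$ have odd order, hence $\theta_X=\theta_\one=1$ for all fixed $X$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
The category $\T$ is pointed, and $\Y_R$ is a near-group category.
\end{proposition}

\begin{proof}
Reduce the matrices $S,T,\alpha$ of $\T$ modulo a prime above $2$. The quotient $\ker(1+\alpha)/\mathrm{im}(1+\alpha)$ has the fixed objects as a basis, and $S$ and $T$ act on it by the corresponding submatrices. By Lemma \ref{lem:twist}, $T$ acts trivially, so $(ST)^3=\xi S^2$ shows that $S$ acts as a scalar. But $S_{X,\one}=u_X$ has nonzero reduction for every $X$. Hence $\one$ is the only fixed object, and Proposition \ref{prop:pointed}, applied to the trivial subcategory, shows $\T$ is pointed. By Equation (\ref{eq:center}), the rank of $\Y_R$ is the trace of $1+\alpha$, which is $\mathrm{rank}(\T)+1$.
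\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:odd}
Let $\C$ be an irrational near-integral fusion category with $N$ odd. There are a group $\Gamma$ of odd order and a generalized near-group category $\C_0$, with abelian group of invertible objects, such that
\begin{equation}
\C\simeq\C_0^\Gamma\qquad\text{and}\qquad\D\simeq((\C_0)_\mathrm{pt})^\Gamma.
\end{equation}
Moreover there is a surjective tensor functor from a near-group category to $\C_0$.
\end{theorem}

\begin{proof}
We have $\lambda(q)=k^2N$. If this is $16$, $121$ or $320$, then $N\in\{1,5,11,121\}$. Integral fusion categories of these dimensions are pointed, so we may take $\Gamma$ trivial.

\par Otherwise, note that $\Z_\QQ$ embeds in $\D$ by Lemma \ref{lem:minimal}. Its symmetric center therefore has odd dimension, and so is $\mathrm{Rep}(\Gamma)$ for a group $\Gamma$ of odd order. Let $\C_0:=\C_\Gamma$ be the de-equivariantization, so that $\C\simeq\C_0^\Gamma$. It is generalized near-integral with the same $q$, and $(\C_0)_\QQ=\D_\Gamma$ has dimension $N/|\Gamma|$. By \cite[Proposition 2.10]{ENO11}, $\Z(\C_0)\simeq(\mathrm{Rep}(\Gamma)')_\Gamma$. Hence $\Z(\C_0)_\QQ=(\Z_\QQ)_\Gamma$. This category is nondegenerate, and $F$ is fully faithful on it.

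\par So Section \ref{subsec:nondeg} applies to $\C_0$. By Proposition \ref{prop:nondeg} and Lemma \ref{lem:minimal}, $\D_\Gamma$ is the image of the pointed braided category $\T$. By Lemma \ref{lem:basic}(3), $\C_0$ is a generalized near-group category. The image of the forgetful functor $\Y_R\to\C_0$ properly contains $\D_\Gamma$, so it is all of $\C_0$.
\end{proof}

\begin{corollary}
In Theorem \ref{thm:odd}, the category $\D$ is group-theoretical and solvable.
\end{corollary}

\begin{proof}
Equivariantizations of pointed categories are group-theoretical \cite{nikshych}. The group $\Gamma$ is solvable by the Feit--Thompson theorem, so $\D$ is solvable by \cite[Proposition 4.5]{ENO11}.
\end{proof}

\section{Examples which are not near-groups}\label{sec:examples}

\par Our examples come from symmetries of the near-groups of \cite{RW} which appear when $q$ is a proper power. Equivariantizing and de-equivariantizing near-groups is a familiar way to make new categories \cite{izumi17,SWY}. We do both, in such a way that a single object of irrational dimension remains.

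\subsection{Symmetries of near-groups}

\par Fix an odd prime $\ell$ and an integer $x>2$ with $x\equiv2\pmod{\ell}$. Let $\eta>1$ satisfy $\eta+\eta^{-1}=x$, and put
\begin{equation}
\delta:=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad\gamma:=\delta^\ell,\qquad G:=\ZZ^2/\ZZ^2(\gamma-1),\qquad N:=|G|=\lambda(\eta^\ell).
\end{equation}
Right multiplication by $\delta$ defines an action of $C_\ell$ on $G$.

\par Radchenko and Wheeler construct a near-group category $\N$ with group $G$ and $\kappa=N$ \cite[Theorem 2 and Section 5]{RW}. It is generated by endomorphisms $\rho$ and $\alpha_g$, $g\in G$, of a Leavitt algebra whose generators are indexed by $G$. These endomorphisms are written in terms of the group law and two functions on $G$. The first is the quadratic form
\begin{equation}
\langle g\rangle:=(-1)^{g_1+g_2+g_1g_2}\exp\left(\pi i\det(g\gamma,g)/N\right).
\end{equation}
The second is a finite quantum dilogarithm $f$. For $g\neq0$ it is given, up to a constant factor, by
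\begin{equation}
f(g)=\Phi_{\gamma,g_1,0}(z_g),\qquad z_g:=\frac{g_1\eta+g_2}{\eta^{-\ell}-1}.
\end{equation}
Here $\Phi$ is Faddeev's modular quantum dilogarithm, with its modular variable set equal to the fixed point $\eta$ of $\delta$. We need only the following properties \cite[Section 2.2]{RW}. The zeros and poles of $\Phi_{\delta^i,m,n}$ lie in $\ZZ[\eta]$, and for all integers $a,b,m,n,r$ and $i,j\geq1$,
\begin{align}
\Phi_{\delta,m,n}(z+a\eta+b)&=\Phi_{\delta,m+a,n-b}(z),\\
\Phi_{\delta^{i+j},m,n}(z)&=\Phi_{\delta^i,r,n}(z/\eta^j)\,\Phi_{\delta^j,m,r}(z).
\end{align}

\begin{lemma}\label{lem:action}
The group $C_\ell$ acts strictly on $\N$, its generator fixing $\rho$ and sending $\alpha_g$ to $\alpha_{g\delta}$.
\end{lemma}

\begin{proof}
The quadratic form is $\delta$-invariant, since $\delta\in\mathrm{SL}(2,\ZZ)$ commutes with $\gamma$. Let $g\neq0$ and $z:=z_g$, so that $z\notin\ZZ[\eta]$. We have $z/\eta^\ell=z+g_1\eta+g_2$ and $z_{g\delta^{-1}}=z/\eta$, and the first coordinate of $g\delta^{-1}$ is $-g_2$. We compute
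\begin{align}
\Phi_{\gamma,g_1,0}(z)&=\Phi_{\delta^{\ell-1},-g_2,0}(z/\eta)\,\Phi_{\delta,g_1,-g_2}(z)\\
&=\Phi_{\delta,0,0}(z/\eta^\ell)\,\Phi_{\delta^{\ell-1},-g_2,0}(z/\eta)=\Phi_{\gamma,-g_2,0}(z/\eta).
\end{align}
So $f$ is $\delta$-invariant as well. Relabeling the generators of the Leavitt algebra by $\delta$ is therefore an automorphism which commutes with $\rho$ and conjugates $\alpha_g$ to $\alpha_{g\delta}$. Conjugation by it is the required action.
\end{proof}

\subsection{Construction}

\begin{theorem}\label{thm:examples}
For every odd prime $\ell$ and every integer $x>2$ with $x\equiv2\pmod{\ell}$, there is an irrational near-integral fusion category with $q=\eta^\ell$ and $\kappa=N=\lambda(\eta^\ell)$ which has a simple object of Frobenius--Perron dimension $\ell$.
\end{theorem}

\begin{proof}
Since $\kappa=|G|$, every invertible object of $\N$ lifts to $\Z(\N)$ \cite{EG}, \cite[Section 3.1]{SWY}. The lift is unique because $\N$ has no nontrivial grading. The braiding of these lifts thus defines a $\delta$-invariant quadratic form $Q$ on $G$, with bicharacter $\beta$.

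\par The subgroup $G(\delta-1)$ has order
\begin{equation}
\frac{N}{x-2}=\left(\eta^{(\ell-1)/2}+\cdots+\eta^{-(\ell-1)/2}\right)^2.
\end{equation}
The sum in parentheses is an integer congruent to $\ell$ modulo $x-2$, so this order is divisible by $\ell^2$. As $\delta^\ell$ acts trivially, $G(\delta-1)$ contains a $\delta$-fixed element $e=h\delta-h$ of order $\ell$. We have $Q(e)^2=\beta(h\delta,e)/\beta(h,e)=1$, hence $Q(e)=1$ because $\ell$ is odd.

\par Consider the equivariantization $\N^{C_\ell}$, and let $\psi$ generate its subcategory $\mathrm{Rep}(C_\ell)$. There are $\ell$ simple objects lying over $\rho$, and $\psi$ permutes them cyclically. By Lemma \ref{lem:action}, $\alpha_e$ with its trivial equivariant structure is an invertible object $\tilde e$ of order $\ell$. After multiplying $\tilde e$ by $\psi$ if necessary, $\tilde e$ also permutes the objects over $\rho$ cyclically. The half-braiding of $\alpha_e$ is invariant under $C_\ell$ by uniqueness, so $\tilde e$ lifts to $\Z(\N^{C_\ell})$. This lift has order $\ell$ and self-braiding $Q(e)=1$. It therefore generates a Tannakian subcategory which embeds in $\N^{C_\ell}$.

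\par Let $\C$ be the de-equivariantization of $\N^{C_\ell}$ by this subcategory. The objects over $\rho$ form one free orbit, so they give a single simple object of $\C$, of the same dimension as $\rho$. The remaining simple objects form a fusion subcategory of dimension $\ell N/\ell=N$. So $\C$ is near-integral, with the same $q$ and $\kappa$ as $\N$.

\par Finally, as $|G(\delta-1)|>\ell$, there is $g\in G$ whose class in $G/\langle e\rangle$ is not fixed by $\delta$. The orbit of $g$ is a simple object of $\N^{C_\ell}$ of dimension $\ell$. It is not fixed by $\tilde e$, so it remains simple in $\C$.
\end{proof}

\begin{example}
For $\ell=3$ and $x=5$ we have $N=108$. The category $\C$ has rank $21$, with nine invertible objects, eleven simple objects of dimension $3$, and one of dimension $54+12\sqrt{21}$. For $\ell\geq5$ and odd $x$ the integer $N$ is odd, so the group $\Gamma$ in Theorem \ref{thm:odd} cannot always be taken to be trivial.
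\end{example}

\begin{note}
We do not know whether $\D$ is group-theoretical when $N$ is even and $q$ is exceptional. The proof of Lemma \ref{lem:vanish} separates cuspidal objects from the others by the value of $\chi_Y(A)$ modulo $\ell$, and this fails for $\ell=2$.
\end{note}

\end{document}
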